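# The Exact Threshold for Approximate Graph Recoloring

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a graph and two proper $k$-colorings, Minmax Coloring Reconfiguration asks for the smallest palette with which one coloring can be turned into the other by recoloring one vertex at a time. A palette of $2k-1$ colors always suffices. We prove that for every $k\ge4$ it is PSPACE-hard to distinguish pairs that need no extra color from pairs that need all $2k-1$ colors, even on graphs of bounded bandwidth. Hence $2-\frac1k$ is the optimal approximation factor unless P = PSPACE. We also prove that it is PSPACE-complete to decide whether two $3$-colorings can be connected with $4$ colors. With the known algorithms, these results classify the gap problem for all fixed palette sizes. For Kempe changes we obtain a similar classification, with threshold $2k-2$.

## 1 Introduction

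$k$-Coloring Reconfiguration is one of the basic reconfiguration problems. A **$k$-coloring** of a graph $G$ is a map $V(G)\to[k]=\{1,\dots,k\}$ that gives adjacent vertices different colors. A **recoloring sequence** is a sequence of colorings in which consecutive members differ in at most one vertex. The problem asks whether two given $k$-colorings $\alpha$ and $\beta$ are joined by a recoloring sequence of $k$-colorings. It is in P for $k\le3$ [CHJ11] and PSPACE-complete for every $k\ge4$ [BC09].

This paper concerns the *approximability* of this problem, where every intermediate coloring must be proper but extra colors may be used. Recoloring with extra colors was studied by Cereceda [Cer07].

> **Minmax Coloring Reconfiguration**
>
> **Input:** a graph $G$ and two colorings $\alpha,\beta$, whose largest color is $k$.
>
> **Output:** a recoloring sequence from $\alpha$ to $\beta$.
>
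> **Goal:** minimize the largest color that appears in the sequence.

We denote the optimum by $\mathsf{opt}_G(\alpha,\beta)$. Cereceda [Cer07] showed that $k-1$ extra colors always suffice and are sometimes necessary. Thus $k\le\mathsf{opt}_G(\alpha,\beta)\le2k-1$, and there is a simple $(2-\frac1k)$-factor approximation algorithm. On the hardness side, the theorem of Bonsma and Cereceda [BC09] separates only $k$ from $k+1$. Their reduction enforces lists by attaching cliques whose colors cannot change, and one extra color releases these cliques. To our knowledge, it was open whether the problem stays PSPACE-hard when a Yes-instance needs no extra color and a No-instance needs at least two.

### 1.1 Our Results

We show that the simple algorithm cannot be improved by even one color.

**Theorem 1.1** (informal; see Theorem 7.1). *For every $k\ge3$, given a graph $G$ and two $k$-colorings $\alpha,\beta$, it is PSPACE-hard to distinguish the following cases.*

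- ***(Completeness)*** *$\alpha$ and $\beta$ are joined by a recoloring sequence with $\max\{k,4\}$ colors.*
- ***(Soundness)*** *$\alpha$ and $\beta$ are not joined by a recoloring sequence with $2k-2$ colors.*

*This holds even if the bandwidth of $G$, and hence its maximum degree, is bounded in terms of $k$.*

For $k\ge4$, the two cases are the extremes $\mathsf{opt}=k$ and $\mathsf{opt}=2k-1$. So every approximation factor below $2-\frac1k$ is PSPACE-hard. When $k$ is part of the input, every constant factor below $2$ is PSPACE-hard.

For integers $k\le h\le\ell$, let Gap$_{h,\ell}$ $k$-Coloring Reconfiguration be the promise problem of distinguishing $\mathsf{opt}_G(\alpha,\beta)\le h$ from $\mathsf{opt}_G(\alpha,\beta)>\ell$ for two $k$-colorings $\alpha,\beta$. Theorem 1.1 completes its classification.

**Corollary 1.2** (from Theorem 1.1 and [CHJ11, Cer07]). *Let $k\le h\le\ell$.*

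- *If $h\ge4$ and $\ell\le2k-2$, then Gap$_{h,\ell}$ $k$-Coloring Reconfiguration is PSPACE-complete.*
- *Otherwise, it is in P.*

The case $k=3$ deserves mention. Whether two $3$-colorings are connected is decidable in polynomial time with three colors, and the answer is always yes with five. With four colors the question is PSPACE-complete.

The same threshold governs the length of recoloring sequences, with no complexity assumption.

**Theorem 1.3** (informal; see Theorem 7.3). *For every $k\ge4$, there are arbitrarily large graphs $G$ with two $k$-colorings that are connected with $k$ colors, but such that every recoloring sequence between them with $2k-2$ colors has length $2^{\Omega(|V(G)|)}$. With $2k-1$ colors, $2|V(G)|$ steps always suffice.*

Our proof also handles **Kempe changes**. Such a change exchanges two colors on one component of the subgraph induced by those colors.

**Theorem 1.4** (informal; see Theorem 7.1 and Proposition 8.2). *Let $3\le k\le\ell$. If $\ell\le2k-3$, it is PSPACE-hard to distinguish two $k$-colorings that are connected by Kempe changes with $k$ colors from two that are not connected by Kempe changes with $\ell$ colors. If $\ell\ge2k-2$, any two $k$-colorings are connected by Kempe changes with $\ell$ colors.*

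The case $\ell=k$ of Theorem 1.4, which is the only hard case when $k=3$, is due to Bonamy et al. [BHI+20]. Table 1 compares our results with earlier work.

**Table 1.** Results for $k\ge4$. The middle columns give the values of $\ell$ for which it is PSPACE-hard to distinguish "connected with $k$ colors" from "not connected with $\ell$ colors".

| move | this paper | existing results | always connected |
|---|---|---|---|
| single vertex | $k\le\ell\le2k-2$ | $\ell=k$ [BC09] | $\ell\ge2k-1$ [Cer07] |
| Kempe change | $k\le\ell\le2k-3$ | $\ell=k$ [BHI+20] | $\ell\ge2k-2$ (Proposition 8.2) |

### 1.2 Organization

Section 2 outlines the proof, Section 3 discusses related work, and Section 4 fixes notation and states the results we cite. Section 5 analyzes colorings of powers of a clique. Section 6 proves the decoding theorem behind the reduction, and Section 7 gives the reduction. Section 8 proves the matching upper bounds and Corollary 1.2.

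## 2 Proof Overview

### 2.1 PSPACE-hardness with $2k-2$ Colors (Sections 5–7)

We outline the proof of Theorem 1.1 for $k\ge4$. The source problem is string rewriting. We view it as a row of cells, each holding a token that moves in a graph of constant size. Applying a rule moves the tokens of two neighboring cells together.

**A rigid encoding.** The standard encoding of a token position $p\in V$ is the coloring $x\mapsto x(p)$ of the tensor power $K_k^V$. Brakensiek and Guruswami [BG16] showed that every coloring of $K_k^V$ with at most $2k-2$ colors singles out one coordinate. This is the unique decoding we need. However, the decoded coordinate never changes under recoloring, so this encoding cannot represent a moving token.

**A movable encoding.** We subdivide the edges of the token graph into long paths. The gadget has one vertex for each function $x$ from the subdivided graph to $[k]$. Two functions $x,y$ are adjacent if $x(p)\ne y(p')$ whenever $p$ and $p'$ are equal or adjacent. The colorings $x\mapsto x(p)$ and $x\mapsto x(p')$ for adjacent $p,p'$ can then be mixed freely. Hence the token moves without extra colors, which gives completeness.

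**Recovering rigidity.** The same freedom removes the copy of $K_k^V$ that we wanted to decode. We recover it in three steps.

1. Along a path, a function spells a word over $[k]$. By Ramsey's theorem, we can select many edges on each path so that the color of a function that changes only at selected edges depends only on the words it spells.
2. We construct a word $W(a,b)$ from $a$ to $b$ for each $a,b\in[k]$. Whenever $a\ne a'$ and $b\ne b'$, the words $W(a,b)$ and $W(a',b')$ can be laid along a path without colliding. These words turn a coloring of the gadget into a coloring of $K_k^V$. Their construction needs an orientation of a graph on the colors with cycles of coprime lengths, which is where four colors are required.
3. Neighboring gadgets share only functions that are constant away from one path, but the words $W(b,b)$ are not constant. We show that replacing constant words by the words $W(b,b)$ does not affect the decoding. The tool is a short lemma about triangular prisms (Lemma 5.3).

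**Following the sequence.** As in the soundness analysis of Hirahara and Ohsaka [HO26], we decode each member of the sequence uniquely and then join consecutive decodings. Here the decoding depends on the selected edges. We show that two selections give strings that differ only by valid rule applications, and that a single recoloring step does not change the decoding under a common selection.

### 2.2 Discussion and Open Problem

For fixed $k$ our graphs have linear size, but the constants are Ramsey numbers. In particular, the maximum degree $\Delta$ is very large. Since all colorings are connected once $\Delta+2$ colors are available (see [Cer07]), some growth of $\Delta$ with $k$ is necessary. We leave open whether Theorem 1.1 holds with $\Delta$ polynomial in $k$.

## 3 Related Work

### 3.1 Coloring Reconfiguration

Besides PSPACE-completeness, Bonsma and Cereceda [BC09] proved superpolynomial lower bounds on recoloring distances without extra colors. Wrochna [Wro18] proved PSPACE-completeness on graphs of bounded bandwidth for some fixed number of colors. Johnson et al. [JKK+16] studied shortest recoloring sequences. For Kempe changes, Hoang [Hoa26] recently extended the hardness result of [BHI+20] to claw-free graphs. In all of these results, Yes-instances and No-instances use the same palette.

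We recall that the extra-color question without a gap (the case $h=\ell$ of Corollary 1.2) has also been discussed by Johnson and coauthors, with hardness for part of the range. We know no published statement and claim no priority for such cases.

### 3.2 Approximability of Reconfiguration Problems

Ito et al. [IDH+11] asked whether reconfiguration problems can be PSPACE-hard to approximate. The reconfiguration analogue of the PCP theorem [HO24a, GKM+25] shows that they can. Optimal factors are known for Set Cover Reconfiguration [HO24b] and $q$-CSP Reconfiguration [HO26]. For colorings, Hirahara and Ohsaka [HO25] studied the relaxation that keeps $k$ colors and permits monochromatic edges. That relaxation is different from ours, and our proof uses no PCP.

### 3.3 Approximate Graph Coloring

Coloring a $k$-colorable graph with $\ell$ colors is NP-hard for $\ell=2k-2$ [BG16], for $\ell=2k-1$ [BBKO21], and for $\ell=\binom{k}{\lfloor k/2\rfloor}-1$ when $k\ge4$ [KOWŽ23]. A recent preprint [Ope26] proves NP-hardness for all constants $\ell\ge k\ge3$. In contrast, the reconfiguration problem becomes trivial at $2k-1$ colors.

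Theorem 5.4 below is a form of the structure theorem of [BG16], and we prove it in the form we need. Our gadgets are induced subgraphs of exponential graphs (see [ES85]). Compatibility of words, defined in Section 6, is the notion of collision-free scheduling of two walks from [CTW93].

## 4 Preliminaries

**Notation.** All colorings are proper. In the tensor product $X\times Y$, the vertices $(x,y)$ and $(x',y')$ are adjacent if $xx'\in E(X)$ and $yy'\in E(Y)$. For a nonempty finite set $V$, the graph $K_k^V$ has vertex set $[k]^V$, and two vertices are adjacent if they differ in every coordinate.

A **line in direction $i$** consists of the $k$ vertices obtained by varying coordinate $i$ and fixing the others. Under a given coloring, a line **repeats** a color if that color occurs on it at least twice. It is **rainbow** if it repeats no color.

A pair $(F,F')$ of colorings of one graph is an **$r$-step** if $F'$ takes at most $r$ values on the vertices where $F$ and $F'$ differ. Recoloring one vertex is a $1$-step, and a Kempe change is a $2$-step. Recoloring one vertex is also a Kempe change.

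**String rewriting.** A **rewriting system** $(\Sigma,\mathcal R)$ consists of a finite alphabet and a nonempty set of **rules** $(\lambda_1\lambda_2,\mu_1\mu_2)\in\Sigma^2\times\Sigma^2$. Applying a rule replaces two consecutive symbols $\lambda_1\lambda_2$ by $\mu_1\mu_2$, or conversely. Two strings are **equivalent** if they are joined by rule applications. A **parallel step** applies rules at any number of pairwise disjoint pairs of positions, possibly none.

**Theorem 4.1** ([Wro18]; Theorem 1 in the arXiv version). *There is a rewriting system for which it is PSPACE-complete to decide whether two given strings of equal length are equivalent.*

**Combinatorial tools.** We use König's theorem, which says that in a bipartite graph a maximum matching and a minimum vertex cover have the same size. We also use the product Ramsey theorem.

**Theorem 4.2** ([GRS90, Section 5.1]). *For all integers $c,m\ge1$ and $m_1,\dots,m_d\ge0$ there is $N$ with the following property. For all sets $A_1,\dots,A_d$ of size at least $N$ and every map $\chi\colon\prod_j\binom{A_j}{m_j}\to[c]$, there are $m$-element sets $H_j\subseteq A_j$ such that $\chi$ is constant on $\prod_j\binom{H_j}{m_j}$.*

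In Sections 5–7 we fix $k\ge3$ and put $\kappa=\max\{k,4\}$.

## 5 Colorings of Clique Powers with $2k-2$ Colors

This section shows that a coloring of $K_k^V$ with at most $2k-2$ colors selects one coordinate (Theorem 5.4). Along the way we prove two stability properties, Lemmas 5.2 and 5.3.

### 5.1 Two Coordinates

**Lemma 5.1.** *Let $f$ be a coloring of $K_k^2$.*

*(a) Two distinct lines never repeat the same color.*

*(b) If $f$ uses at most $2k-2$ colors, then at least two lines are rainbow, and all rainbow lines have the same direction.*

*Proof.* Take two vertices on a line. Every vertex off that line is adjacent to at least one of them. So a color repeated on a line occurs only on that line. Distinct lines share at most one vertex, which proves (a).

There are $2k$ lines, and by (a) at most $2k-2$ of them repeat a color. So at least two are rainbow. Suppose that two rainbow lines cross. Apart from the crossing vertex, every vertex of one line is adjacent to every vertex of the other. Their $2k-1$ vertices therefore have distinct colors, a contradiction. ∎

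In case (b), we write $\operatorname{dir}(f)\in\{1,2\}$ for the direction of the rainbow lines. For example, $f(a,b)=a$ has $\operatorname{dir}(f)=1$.

**Lemma 5.2.** *Let $r\ge1$, and let $(f,f')$ be an $r$-step between colorings of $K_k^2$ that each use at most $2k-1-r$ colors. Then $\operatorname{dir}(f)=\operatorname{dir}(f')$.*

*Proof.* Suppose not. Then all $k$ lines in one direction repeat a color under $f$, and all $k$ lines in the other direction repeat a color under $f'$. By Lemma 5.1(a), the latter colors are distinct. So at least $k-r$ of them occur under $f'$ only on vertices where $f=f'$, and the corresponding lines repeat a color under $f$ as well. Thus $2k-r$ lines repeat a color under $f$. By Lemma 5.1(a), $f$ uses at least $2k-r$ colors, a contradiction. ∎

### 5.2 Linked Cliques

Let $Y$ be a graph, and let $f$ be a coloring of $K_k\times Y$ with at most $2k-2$ colors. For $y\in V(Y)$, the **line of $y$** is $[k]\times\{y\}$, and we call $y$ **rainbow** if its line is rainbow. For an edge $yy'$ of $Y$,

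$$f(a,y)=f(a',y')\ \Longrightarrow\ a=a'. \tag{5.1}$$

In particular, a color repeated on the line of $y$ is absent from the line of $y'$.

A $k$-clique of $Y$ is **active** if it contains a rainbow vertex. By Lemma 5.1(b), an active $k$-clique contains at least two.

We consider two moves between $k$-cliques $Q$ and $Q'$ of $Y$.

- **Swap:** $|Q\cap Q'|\ge k-1$.
- **Prism:** $Q=C\cup\{y_1,y_2,y_3\}$ and $Q'=C\cup\{y_1',y_2',y_3'\}$, where $|C|=k-3$ and $y_j$ is adjacent to $y_j'$ for $j=1,2,3$.

Two $k$-cliques are **linked** if a sequence of these moves joins them.

**Lemma 5.3.** *If $Q$ and $Q'$ are linked, then $Q$ is active if and only if $Q'$ is active.*

*Proof.* A swap keeps at least one of two rainbow vertices, so it preserves activity. Consider a prism move. By symmetry, suppose that $Q'$ is active and $Q$ is not. We regard the palette as having exactly $2k-2$ colors.

Choose a repeated color on the line of each vertex of $Q$. These $k$ colors are distinct by (5.1). Let $d_j$ be the color chosen for $y_j$. Let $\Lambda$ be the set of the $k+1$ colors that were not chosen for vertices of $C$. By (5.1), the line of $y_j'$ uses only colors from $\Lambda\setminus\{d_j\}$.

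Two vertices of $Q'$ are rainbow, and they are not in $C$. We may assume they are $y_1'$ and $y_2'$. Their lines then use exactly the colors $\Lambda\setminus\{d_1\}$ and $\Lambda\setminus\{d_2\}$, respectively. By (5.1), each of the $k-1$ colors in $\Lambda\setminus\{d_1,d_2\}$ has the same position on both lines. The remaining position holds $d_2$ on one line and $d_1$ on the other.

Let $a$ be the position of $d_3$. The vertex $(a,y_3')$ is adjacent to all vertices of these two lines at positions other than $a$. Those vertices carry every color of $\Lambda\setminus\{d_3\}$. So no color is available for $(a,y_3')$, a contradiction. ∎

### 5.3 Many Coordinates

For a coloring $f$ of $K_k^V$ and a set $S\subseteq V$, let $f_S(a,b)$ be the color of the vertex that equals $a$ on $S$ and $b$ on $V\setminus S$. Then $f_S$ is a coloring of $K_k^2$.

**Theorem 5.4** (cf. [BG16]). *Let $f$ be a coloring of $K_k^V$ with at most $2k-2$ colors. There is a unique $p\in V$ such that, for every $S\subseteq V$, we have $\operatorname{dir}(f_S)=1$ if and only if $p\in S$.*

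The proof uses two claims about the case $V=\{1,2,3\}$.

**Claim 5.5.** *If $V=\{1,2,3\}$, then some direction has no rainbow line.*

*Proof.* Suppose that every direction has a rainbow line. We first find many rainbow lines in direction $1$.

Write $K_k^3=K_k\times Y$ with $Y=K_k^2$. The $k$-cliques of $Y$ are the sets $\{(y,\pi(y)):y\in[k]\}$ for permutations $\pi$. Suppose that $\pi'$ differs from $\pi$ by a $3$-cycle, say $\pi'(y_j)=\pi(y_{j+1})$ with indices modulo $3$. Then $(y_j,\pi(y_j))$ is adjacent to $(y_{j+1},\pi'(y_{j+1}))$, so the two cliques differ by a prism move. Since $3$-cycles generate the alternating group, cliques of permutations with the same sign are linked.

As $k\ge3$, a rainbow vertex of $Y$ lies in cliques of both signs. By Lemma 5.3, every $k$-clique of $Y$ is active, and so has two rainbow vertices. Every $(k-1)$-clique of $Y$ extends to a $k$-clique, and therefore contains a rainbow vertex.

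In other words, the bipartite graph on $[k]\sqcup[k]$ formed by the non-rainbow pairs has no matching of size $k-1$. By König's theorem, it has a vertex cover of size at most $k-2$. The complement of this cover gives sets $B_{12},B_{13}\subseteq[k]$ with $|B_{12}|+|B_{13}|\ge k+2$ such that the line $(\cdot,y,z)$ is rainbow for all $y\in B_{12}$ and $z\in B_{13}$. Both sets have size at least $2$.

Define $B_{ij}$ in the same way for each direction $i$ and each coordinate $j\ne i$. The six sets have total size at least $3(k+2)$. After permuting coordinates, we may assume that
$$|B_{13}|+|B_{23}|\ge k+2\qquad\text{and}\qquad|B_{13}|\ge|B_{23}|.$$
These two sets intersect, and $|B_{13}|\ge3$. So we can choose
$$z\in B_{13}\cap B_{23},\quad z'\in B_{23}\setminus\{z\},\quad z''\in B_{13}\setminus\{z,z'\},\quad x\in B_{21},\quad y\in B_{12}.$$
The four lines $(\cdot,y,z)$, $(\cdot,y,z'')$, $(x,\cdot,z)$ and $(x,\cdot,z')$ are rainbow. Put $\gamma=f(x,y,z)$.

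Each vertex $(a,y,z)$ with $a\ne x$ is adjacent to each vertex $(x,b,z')$ with $b\ne y$. So these $2k-2$ vertices have distinct colors, and one of them has color $\gamma$. It is not on the rainbow line $(\cdot,y,z)$. Hence $f(x,b,z')=\gamma$ for some $b\ne y$.

The same argument for the lines $(x,\cdot,z)$ and $(\cdot,y,z'')$ gives $f(a,y,z'')=\gamma$ for some $a\ne x$. But $(x,b,z')$ and $(a,y,z'')$ are adjacent, a contradiction. ∎

**Claim 5.6.** *If $V=\{1,2,3\}$, then $\operatorname{dir}(f_{\{i\}})=1$ for exactly one $i$.*

*Proof.* By Claim 5.5, we may assume that direction $3$ has no rainbow line. Let $g(x,y)$ be a color repeated on the line $(x,y,\cdot)$. By (5.1), $g$ is a coloring of $K_k^2$. We may assume that $\operatorname{dir}(g)=1$. Then each line $(a,\cdot)$ repeats a color $d_a$ under $g$, and these $k$ colors are distinct.

Consider a vertex $(x,y,z)$ with $x\ne a$. There is $y'\ne y$ with $g(a,y')=d_a$, and then there is $z'\ne z$ with $f(a,y',z')=d_a$. So $f(x,y,z)\ne d_a$.

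Thus each slice $\{x\}\times[k]^2$ misses $k-1$ colors of the palette, and so carries at most $k-1$ colors. The lines in direction $2$ of $f_{\{1\}}$ lie inside such slices. So do the lines in direction $1$ of $f_{\{2\}}$ and $f_{\{3\}}$. None of these lines is rainbow, which proves the claim. ∎

*Proof of Theorem 5.4.* Let $\mathcal U=\{S\subseteq V:\operatorname{dir}(f_S)=1\}$. Consider a partition of $V$ into three possibly empty parts. Restricting $f$ to vertices that are constant on each part gives a coloring of $K_k^3$. By Claim 5.6, exactly one of the parts belongs to $\mathcal U$.

The partition $(V,\emptyset,\emptyset)$ shows that $\emptyset\notin\mathcal U$. It follows that exactly one of $S$ and $V\setminus S$ belongs to $\mathcal U$, for every $S$.

Let $S$ be a minimal member of $\mathcal U$. If $S$ had a partition into two nonempty sets, one of them would belong to $\mathcal U$. So $S=\{p\}$ for some $p$. Any set avoiding $p$ appears in a three-part partition together with $\{p\}$, and hence is not in $\mathcal U$. Taking complements, any set containing $p$ is in $\mathcal U$. Uniqueness of $p$ is immediate. ∎

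## 6 Decoding Colorings of the Pattern Graph

This section extends Theorem 5.4 to the graphs that the Ramsey argument will produce.

**Words.** A **word** of length $m\ge0$ is a sequence $w=(w_0,\dots,w_m)$ over $[\kappa]$. We say that it goes from $w_0$ to $w_m$.

Words $w$ and $w'$ of lengths $m$ and $m'$ are **compatible** if there is a lattice path from $(0,0)$ to $(m,m')$, with steps $(1,0)$ and $(0,1)$, such that $w_i\ne w'_j$ at every point $(i,j)$ of the path.

We write $\overline w$ for the reverse of $w$. If $u$ ends with the first letter of $w$, we write $uw$ for their concatenation, in which this common letter appears once. Three facts are immediate from the definition.

- Reversing two compatible words gives compatible words.
- If $u,u'$ are compatible and $w,w'$ are compatible, then so are $uw$ and $u'w'$.
- The word $(b)$ is compatible with every word that avoids $b$.

Let $Y$ be the graph whose vertices are the words of length at most $24$ that go from some $b\in[k]$ to the same letter $b$. We call $b$ the **base** of the word. Two vertices of $Y$ are adjacent if they are compatible, in which case their bases differ. The set $Q_0=\{(b):b\in[k]\}$ is a $k$-clique of $Y$.

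**Lemma 6.1.** *For $a,b\in[k]$, there are nonconstant words $W(a,b)$ of length $24$ from $a$ to $b$ with the following properties.*

*(a) $W(a,b)$ and $W(a',b')$ are compatible whenever $a\ne a'$ and $b\ne b'$.*

*(b) The $k$-clique $Q_1=\{W(b,b):b\in[k]\}$ of $Y$ is linked to $Q_0$.*

We prove Lemma 6.1 in Section 6.1.

**Patterns.** Let $P$ be a finite directed graph with nonempty vertex set $V$. A **pattern** on $P$ consists of a labeling $g\colon V\to[k]$ and, for each arc $z$ from $p$ to $p'$, a word $w_z$ of length at most $24$ from $g(p)$ to $g(p')$.

The **pattern graph** $\Pi(P)$ has the patterns as its vertices. Two patterns are adjacent if their labels differ at every vertex of $P$ and their words are compatible on every arc.

An arc **crosses** a set $S\subseteq V$ if exactly one of its ends is in $S$. For $y,y'\in V(Y)$, define the pattern $\pi_S[y,y']$ as follows.

- Vertices in $S$ are labeled by the base of $y$, and all other vertices by the base of $y'$.
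- Arcs with both ends in $S$ carry $y$, and arcs with no end in $S$ carry $y'$.
- A crossing arc from a vertex labeled $a$ to a vertex labeled $b$ carries $W(a,b)$.

By Lemma 6.1(a), the map $(y,y')\mapsto\pi_S[y,y']$ is a homomorphism from $Y\times Y$ to $\Pi(P)$. So each coloring $\Phi$ of $\Pi(P)$ gives a coloring $\Phi_S$ of $K_k^2$, defined by
$$\Phi_S(a,b)=\Phi\bigl(\pi_S[(a),(b)]\bigr).$$
The patterns used in this definition carry words of length $0$ on all arcs that do not cross $S$.

**Theorem 6.2.** *Let $\Phi$ be a coloring of $\Pi(P)$ with at most $2k-2$ colors. There is a unique $p\in V$ such that, for every $S\subseteq V$, we have $\operatorname{dir}(\Phi_S)=1$ if and only if $p\in S$.*

*Proof.* For $g\in[k]^V$, let $f(g)$ be the color of the pattern with labeling $g$ that carries $W(g(p),g(p'))$ on every arc from $p$ to $p'$. By Lemma 6.1(a), $f$ is a coloring of $K_k^V$. By Theorem 5.4, it suffices to show that $\operatorname{dir}(\Phi_S)=\operatorname{dir}(f_S)$ for every $S$.

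Fix $S$, and let $\Psi(y,y')=\Phi(\pi_S[y,y'])$. This is a coloring of $Y\times Y$. Identify each $k$-clique of $Y$ with $K_k$ through the bases of its words. For $k$-cliques $Q$ and $Q'$, let $\delta(Q,Q')$ be the direction of $\Psi$ restricted to $Q\times Q'$. Then
$$\delta(Q_0,Q_0)=\operatorname{dir}(\Phi_S)\qquad\text{and}\qquad\delta(Q_1,Q_1)=\operatorname{dir}(f_S).$$

We have $\delta(Q_0,Q')=1$ exactly when $Q'$ is active for the restriction of $\Psi$ to $Q_0\times Y$. So Lemmas 5.3 and 6.1(b) give $\delta(Q_0,Q_0)=\delta(Q_0,Q_1)$.

Likewise, $\delta(Q,Q_1)=2$ exactly when $Q$ is active for the restriction of $\Psi$ to $Y\times Q_1$. This gives $\delta(Q_0,Q_1)=\delta(Q_1,Q_1)$. ∎

### 6.1 Proof of Lemma 6.1

Let $D$ be the directed graph on $[\kappa]$ with the arcs
$$1\to2,\qquad2\to3,\qquad3\to1,\qquad\text{and}\qquad3\to c,\quad c\to1\quad\text{for each }4\le c\le\kappa.$$
It has no loops and no directed $2$-cycles. We regard directed walks in $D$ as words.

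**Claim 6.3.** *Let $x$ and $y$ be directed walks in $D$ of the same length $m$. If $x_0\ne y_0$ and $x_m\ne y_m$, then $x$ and $y$ are compatible.*

*Proof.* Call $(i,j)$ *free* if $x_i\ne y_j$. The points $(0,0)$ and $(m,m)$ are free. It suffices to join each free diagonal point $(i,i)$ with $i<m$ to the next free diagonal point $(j,j)$ by a lattice path of free points.

Suppose that $j=i+1$. If neither $(i+1,i)$ nor $(i,i+1)$ were free, then $x_i\to x_{i+1}=y_i\to y_{i+1}=x_i$ would be a $2$-cycle. So we can pass through one of these two points.

Suppose that $j>i+1$. For $i<t<j$ we have $x_t=y_t$. Since $D$ has no loops, $(t,t-1)$ and $(t+1,t)$ are free. The point $(t+1,t-1)$ is also free, since otherwise $y_{t-1}\to y_t=x_t\to x_{t+1}=y_{t-1}$ would be a $2$-cycle. Hence the path
$$(i,i),\ (i+1,i),\ (i+2,i),\ (i+2,i+1),\ (i+3,i+1),\ \dots,\ (j,j-2),\ (j,j-1),\ (j,j)$$
consists of free points. ∎

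For all $a,b\in[k]$, there is a walk of length exactly $12$ from $a$ to $b$ in $D$. Indeed, one can go from $a$ to $1$ in at most two steps, and from $1$ to $b$ in at most three. The remaining length is at least $7$, so it can be filled with cycles of lengths $3$ and $4$ through $1$.

Fix such a walk $\omega(a,b)$ for each pair, making the following choices when $a=b$. For $a\in\{1,2,3\}$, let $\rho(a,m)=(a,a+1,\dots,a+m)$, with letters reduced modulo $3$ into $\{1,2,3\}$. Put
$$\omega(a,a)=\rho(a,12)\quad(a\le3),\qquad\omega(c,c)=(c,1,2,3,c,1,2,3,c,1,2,3,c)\quad(4\le c\le k).$$
Define
$$W(a,b)=\omega(a,b)\,\overline{\omega(b,b)}.$$
This is a nonconstant word of length $24$ from $a$ to $b$. Property (a) follows from Claim 6.3, applied to each half.

For property (b), let $\tau(a,m)=\rho(a,m)\,\overline{\rho(a,m)}$ for $a\in\{1,2,3\}$ and $0\le m\le12$, and let
$$Q^{(m)}=\{\tau(1,m),\tau(2,m),\tau(3,m)\}\cup\{(c):4\le c\le k\}.$$
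The three words $\tau(a,m)$ are pairwise compatible by Claim 6.3, and they avoid every letter $c\ge4$. So $Q^{(m)}$ is a $k$-clique of $Y$. Also $Q^{(0)}=Q_0$.

The words $\rho(a,m)$ and $\rho(a+1,m+1)$ are compatible through the path
$$(0,0),\ (0,1),\ (1,1),\ (1,2),\ \dots,\ (m,m),\ (m,m+1),$$
because along it their letters differ by $1$ or $2$ modulo $3$. Hence $\tau(a,m)$ and $\tau(a+1,m+1)$ are compatible. So $Q^{(m)}$ and $Q^{(m+1)}$ differ by a prism move.

Finally, $\tau(a,12)=W(a,a)$ for $a\le3$. For $c\ge4$, the word $W(c,c)$ uses only the letters $1,2,3,c$. It is therefore compatible with $(c')$ for every $c'\ge4$ other than $c$. By (a), it is also compatible with $W(b,b)$ for every $b\ne c$. Starting from $Q^{(12)}$, we can thus replace $(c)$ by $W(c,c)$ for $c=4,\dots,k$, one swap at a time. This ends at $Q_1$. ∎

## 7 PSPACE-hardness of Recoloring with Extra Colors

We now prove the hardness results and the lower bound on length.

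**Theorem 7.1.** *For every $k\ge3$ there is a constant $\beta_k$ such that the following problems are PSPACE-hard for two $k$-colorings $\alpha,\beta$ of a graph $G$ of bandwidth at most $\beta_k$.*

*(a) Distinguish $\mathsf{opt}_G(\alpha,\beta)\le\max\{k,4\}$ from $\mathsf{opt}_G(\alpha,\beta)>2k-2$.*

*(b) For $k\ge4$, distinguish $\mathsf{opt}_G(\alpha,\beta)\le k$ from the case that $\alpha$ and $\beta$ are not joined by Kempe changes with palette $[2k-3]$.*

Both parts come from one reduction.

**Lemma 7.2.** *Fix $k\ge3$ and a rewriting system $(\Sigma,\mathcal R)$. Given $s_{\rm start},s_{\rm end}\in\Sigma^n$ with $n\ge2$, one can construct in polynomial time a graph $G$ with $O(n)$ vertices and bandwidth $O(1)$, and two $k$-colorings $\alpha,\beta$ of $G$, such that the following hold.*

- ***(Completeness)*** *If $s_{\rm start}$ and $s_{\rm end}$ are equivalent, then $\mathsf{opt}_G(\alpha,\beta)\le\kappa$.*
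- ***(Soundness)*** *Let $r\in\{1,2\}$. If $\alpha$ and $\beta$ are joined by $T$ successive $r$-steps through $(2k-1-r)$-colorings, then $s_{\rm start}$ and $s_{\rm end}$ are joined by at most $T$ parallel steps.*

*Proof of Theorem 7.1.* Apply Lemma 7.2 to the system of Theorem 4.1. Use $r=1$ for (a) and $r=2$ for (b). ∎

**Theorem 7.3.** *For every $k\ge3$ there are arbitrarily large graphs $G$ of bounded bandwidth, with $k$-colorings $\alpha,\beta$, such that $\mathsf{opt}_G(\alpha,\beta)\le\max\{k,4\}$ and every recoloring sequence of $(2k-2)$-colorings from $\alpha$ to $\beta$ has length $2^{\Omega(|V(G)|)}$.*

*Proof.* We apply Lemma 7.2 to a binary counter. Let $\Sigma=\{0,1,\mathsf L,\mathsf R,\#\}$, with rules
$$(1\mathsf L,\mathsf L0),\qquad(0\mathsf L,1\mathsf R),\qquad(\mathsf R0,0\mathsf R),\qquad(\mathsf R\#,\mathsf L\#).$$
Let $s_{\rm start}=0^m\mathsf R\#$ and $s_{\rm end}=1^m\mathsf R\#$. Applying the rules from left side to right side increments the counter repeatedly, so these strings are equivalent.

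Every reachable string has $m$ bits, one marker ($\mathsf L$ or $\mathsf R$), and a final $\#$. Define its potential as the binary value of its bits, plus $2^j$ if the marker is $\mathsf L$ and has $j$ bits to its right. The first three rules preserve the potential, and the last changes it by one. Every rule involves the marker, so a parallel step applies at most one rule.

Hence at least $2^m-1$ parallel steps are needed. Since $|V(G)|=O(m)$, the theorem follows from the soundness part of Lemma 7.2 with $r=1$. ∎

### 7.1 Proof of Lemma 7.2

**Reduction.** We call the positions $1,\dots,n$ **cells**. An **action** $e$ consists of an index $i\in[n-1]$ and a rule $(\lambda_1\lambda_2,\mu_1\mu_2)$. It involves cells $i$ and $i+1$, and we put
$$\mathrm{tail}_i(e)=\lambda_1,\quad\mathrm{head}_i(e)=\mu_1,\quad\mathrm{tail}_{i+1}(e)=\lambda_2,\quad\mathrm{head}_{i+1}(e)=\mu_2.$$

For each cell $i$ we define a directed graph $P_i$. Its vertices are the symbols of $\Sigma$, together with two vertices $u_e,v_e$ for each action $e$ involving $i$. Each such action contributes three arcs:
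$$\mathrm{tail}_i(e)\xrightarrow{(e,1)}u_e\xrightarrow{(e,2)}v_e\xrightarrow{(e,3)}\mathrm{head}_i(e).$$
We call $(e,2)$ a **middle** arc and the other two **outer** arcs. The names $u_e$, $v_e$ and $(e,j)$ are common to the two cells involved in $e$.

Let $N$ be a constant, fixed after Lemma 7.5. Obtain an undirected graph $\widehat P_i$ by replacing each arc of $P_i$ with a path of $N$ edges, numbered $1,\dots,N$ along the arc. An action $e$ then gives a walk of $3N$ edges from $\mathrm{tail}_i(e)$ to $\mathrm{head}_i(e)$. We call its $3N-1$ internal vertices the **interior** of $e$, and we give them the same names in both cells.

The graph $G$ is built as follows.

> 1. For each cell $i$, create a gadget $\Gamma_i$. Its vertices are the functions $x\colon V(\widehat P_i)\to[\kappa]$ with $x(\Sigma)\subseteq[k]$.
> 2. Join $x$ and $y$ in $\Gamma_i$ if $x(p)\ne y(p')$ whenever $p$ and $p'$ are equal or adjacent in $\widehat P_i$.
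> 3. Call $x$ **$e$-local** if it is nonconstant and takes a single value $b$ outside the interior of $e$. For each action $e$, identify each $e$-local function of one of its cells with the $e$-local function of the other cell that has the same $b$ and the same values on the interior of $e$.

A function is $e$-local for at most one action $e$. So each vertex of $G$ lies in one gadget or in two consecutive gadgets, and each $\Gamma_i$ is a subgraph of $G$. The gadgets have constant size, so $G$ has $O(n)$ vertices. Ordering the vertices by the first gadget that contains them shows that $G$ has bandwidth $O(1)$.

A **placement** is a tuple $c=(c_1,\dots,c_n)$ with $c_i\in V(\widehat P_i)$ that satisfies the following condition. For every action $e$ involving cells $i$ and $i+1$, if $c_i$ or $c_{i+1}$ lies in the interior of $e$, then $c_i=c_{i+1}$. For a placement $c$, define
$$F_c(x)=x(c_i)\qquad\text{for }x\in V(\Gamma_i).$$
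The condition ensures that identified functions receive the same value. So $F_c$ is a $\kappa$-coloring of $G$.

Every string $s\in\Sigma^n$ is a placement, and $F_s$ is a $k$-coloring. We set $\alpha=F_{s_{\rm start}}$ and $\beta=F_{s_{\rm end}}$.

**Correctness.** We begin with completeness.

**Lemma 7.4.** *If $s_{\rm start}$ and $s_{\rm end}$ are equivalent, then $\mathsf{opt}_G(\alpha,\beta)\le\kappa$.*

*Proof.* Let $c$ and $c'$ be placements such that $c_i$ and $c'_i$ are equal or adjacent for every $i$. For each edge $xy$ of $\Gamma_i$,
$$F_c(x)=x(c_i)\ne y(c_i')=F_{c'}(y).$$
So we can change $F_c$ into $F_{c'}$ one vertex at a time, in any order, through $\kappa$-colorings.

To simulate an action $e$, move the two coordinates involved along the walk of $e$ together, forward or backward, one edge at a time. Every intermediate tuple is a placement. ∎

For soundness, we relate colorings of $G$ to colorings of the pattern graphs $\Pi(P_i)$.

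Let $\pi=(g,(w_z))$ be a pattern on $P_i$. For each arc $z$, choose a set $B_z\subseteq[N]$ whose size is the length of $w_z$. The corresponding **realization** of $\pi$ is the vertex of $\Gamma_i$ defined as follows. It agrees with $g$ on $V(P_i)$. Along the path of $z$ it spells $w_z$, advancing to the next letter exactly at the edges numbered by $B_z$.

A **frame of size $m$** is a family $H=(H_z)$ of $m$-element subsets of $[N]$, one for each arc name $z$. A realization is **in $H$** if $B_z\subseteq H_z$ for all $z$. The frame is **homogeneous** for a coloring $F$ of $G$ if, for every cell $i$ and every pattern on $P_i$, all realizations of that pattern in $H$ have the same color.

**Lemma 7.5.** *For every $m$ there is a number $\mathrm{Ram}(m)\ge m$, depending only on $m$, $k$ and $(\Sigma,\mathcal R)$, with the following property. For any two $(2k-2)$-colorings $F,F'$ of $G$ and any frame $A$ of size $\mathrm{Ram}(m)$, there is a frame $H$ of size $m$, with $H_z\subseteq A_z$ for all $z$, that is homogeneous for both $F$ and $F'$.*

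*Proof.* First consider one cell $i$, which has at most $6|\mathcal R|$ arcs. Fix a length $m_z\le24$ for each of them. Map each tuple $(B_z)\in\prod_z\binom{A_z}{m_z}$ to the list of the colors, under $F$ and under $F'$, of the corresponding realizations of all patterns with these lengths.

The number of possible lists and the number of length vectors are bounded independently of $N$ and $n$. Homogeneity is preserved when the sets shrink. So we can apply Theorem 4.2 once for each length vector. This gives a number $R(m)\ge m$ such that any sets of size $R(m)$ contain $m$-element subsets on which the homogeneity condition holds for cell $i$.

Each arc belongs to exactly one odd cell and one even cell. We can therefore treat all odd cells independently, and then all even cells independently. Hence $\mathrm{Ram}(m)=R(R(m))$ suffices. ∎

We now fix
$$M=\mathrm{Ram}(48)\qquad\text{and}\qquad N=\mathrm{Ram}(M).$$

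Let $F$ be a $(2k-2)$-coloring of $G$, and let $H$ be a frame of size at least $48$ that is homogeneous for $F$. For a pattern $\pi$ on $P_i$, let $\Phi^{F,H,i}(\pi)$ be the common color of its realizations in $H$.

**Claim 7.6.** *$\Phi^{F,H,i}$ is a coloring of $\Pi(P_i)$.*

*Proof.* Let $\pi$ and $\pi'$ be adjacent patterns. For each arc $z$, take a lattice path witnessing that their words on $z$ are compatible. It has at most $48$ steps. Assign its steps, in order, to increasing elements of $H_z$. Let $B_z$ consist of the elements assigned to steps $(1,0)$, and let $B'_z$ consist of those assigned to steps $(0,1)$.

The resulting realizations $x$ and $x'$ differ at every vertex of $\widehat P_i$. Across each edge $pp'$, at least one of the two functions keeps its value. If $x$ does, then $x(p)=x(p')\ne x'(p')$. If $x'$ does, then $x(p)\ne x'(p)=x'(p')$. So $x$ and $x'$ are adjacent in $\Gamma_i$, and $F(x)\ne F(x')$. ∎

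Let $p_i(F,H)\in V(P_i)$ be the vertex that Theorem 6.2 assigns to $\Phi^{F,H,i}$. In the next claim, all colorings are $(2k-2)$-colorings of $G$. Whenever $p_i(F,H)$ appears, $H$ is assumed to have size at least $48$ and to be homogeneous for $F$.

**Claim 7.7.** *The decoded vertices have the following properties.*

*(a) For every string $s\in\Sigma^n$, we have $p_i(F_s,H)=s_i$.*

*(b) If $(F,F')$ is an $r$-step between $(2k-1-r)$-colorings, where $r\in\{1,2\}$, then $p_i(F,H)=p_i(F',H)$.*

*(c) Let $e$ involve cells $i$ and $i+1$, and let $q\in\{u_e,v_e\}$. Then $p_i(F,H)=q$ if and only if $p_{i+1}(F,H)=q$.*

*(d) Let $S\subseteq V(P_i)$, and suppose that $K_z\subseteq H_z$ for every arc $z$ of $P_i$ crossing $S$. Then $p_i(F,K)\in S$ if and only if $p_i(F,H)\in S$.*

*Proof.* Recall that $p_i(F,H)\in S$ if and only if $\operatorname{dir}(\Phi^{F,H,i}_S)=1$.

(a) For $S=\{s_i\}$, we have $\Phi_S^{F_s,H,i}(a,b)=a$.

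(b) Evaluate each pattern on the same realization for $F$ and for $F'$. This shows that $(\Phi_S^{F,H,i},\Phi_S^{F',H,i})$ is an $r$-step for every $S$. Now apply Lemma 5.2.

(c) Let $S=\{q\}$. In both cells, the arcs crossing $S$ are the same two arcs of $e$. A realization of $\pi_S[(a),(b)]$ equals $b$ outside the interior of $e$. It is nonconstant because the words $W(\cdot,\cdot)$ are nonconstant. So it is $e$-local. Using the same sets $B_z$ in both cells, we obtain the same vertex of $G$. Hence $\Phi_S^{F,H,i}=\Phi_S^{F,H,i+1}$.

(d) The pattern $\pi_S[(a),(b)]$ has words of length $0$ on all arcs that do not cross $S$. So each of its realizations in $K$ is also a realization in $H$. Hence $\Phi_S^{F,K,i}=\Phi_S^{F,H,i}$. ∎

Define $\theta_i\colon V(P_i)\to\Sigma$ by
$$\theta_i(\lambda)=\lambda\ \ (\lambda\in\Sigma),\qquad\theta_i(u_e)=\mathrm{tail}_i(e),\qquad\theta_i(v_e)=\mathrm{head}_i(e).$$
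The **decoded string** $\mathrm{str}(F,H)\in\Sigma^n$ has $i$th symbol $\theta_i(p_i(F,H))$. It depends on the frame only up to valid rewriting.

**Claim 7.8.** *Let $H$ and $H'$ be frames of size $M$ that are both homogeneous for $F$. Then $\mathrm{str}(F,H)$ and $\mathrm{str}(F,H')$ are joined by one parallel step.*

*Proof.* Form the frame that takes $H_z$ on outer arcs and $H'_z$ on middle arcs. By Lemma 7.5, it contains a frame $K$ of size $48$ that is homogeneous for $F$. We compare $K$ with $H'$ and then with $H$.

For $\lambda\in\Sigma$, only middle arcs cross the set $\theta_i^{-1}(\lambda)$. So Claim 7.7(d) gives
$$\mathrm{str}(F,K)=\mathrm{str}(F,H').$$

Only outer arcs cross the sets $\{\lambda\}$ for $\lambda\in\Sigma$ and the sets $\{u_e,v_e\}$. These sets partition $V(P_i)$. By Claim 7.7(d), for each cell $i$ either $p_i(F,H)=p_i(F,K)$, or
$$\{p_i(F,H),\,p_i(F,K)\}=\{u_e,v_e\}$$
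for some action $e$. In the second case, Claim 7.7(c) shows that the other cell of $e$ has the same two decoded vertices, in the same order.

The cells in the second case therefore split into disjoint consecutive pairs, each with an action $e$. On such a pair, one of $\mathrm{str}(F,H)$ and $\mathrm{str}(F,K)$ spells the left side of the rule of $e$, and the other spells the right side. The two strings agree on all remaining cells. ∎

*Proof of the soundness part of Lemma 7.2.* Take the given sequence and repeat its first coloring once. We obtain $(2k-1-r)$-colorings
$$\alpha=F^{(0)},F^{(1)},\dots,F^{(T+1)}=\beta$$
in which each consecutive pair is an $r$-step.

For each $t\in[T+1]$, Lemma 7.5 gives a frame $H^{(t)}$ of size $M$ that is homogeneous for both $F^{(t-1)}$ and $F^{(t)}$. By Claim 7.7(b), we may define
$$s^{(t)}=\mathrm{str}(F^{(t-1)},H^{(t)})=\mathrm{str}(F^{(t)},H^{(t)}).$$
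By Claim 7.7(a), $s^{(1)}=s_{\rm start}$ and $s^{(T+1)}=s_{\rm end}$. For $t\in[T]$, both $s^{(t)}$ and $s^{(t+1)}$ are decoded from $F^{(t)}$. By Claim 7.8, they are joined by one parallel step. Hence $T$ parallel steps join $s_{\rm start}$ to $s_{\rm end}$. ∎

Together with Lemma 7.4, this proves Lemma 7.2.

## 8 Matching Upper Bounds

This section shows that both parts of Theorem 7.1 fail with one more color. The first proposition is known, and the second uses the known Kempe equivalence of colorings of bipartite graphs (see [Moh07]). We include their short proofs.

**Proposition 8.1** ([Cer07]). *Any two $k$-colorings $\alpha,\beta$ of a graph $G$ are joined by at most $2|V(G)|$ single-vertex recolorings with palette $[2k-1]$.*

*Proof.* Start from $\alpha$. For $j=2,\dots,k$, recolor the independent set $\beta^{-1}(j)$ with the unused color $k+j-1$. All neighbors of $\beta^{-1}(1)$ now have colors greater than $k$, so we can recolor this set with $1$. Finally, recolor $\beta^{-1}(j)$ with $j$ for $j=2,\dots,k$. ∎

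**Proposition 8.2.** *For $k\ge2$, any two $k$-colorings $\alpha,\beta$ of a graph are joined by Kempe changes with palette $[2k-2]$.*

*Proof.* Start from $\alpha$. For $j=3,\dots,k$, recolor $\beta^{-1}(j)$ with the unused color $k+j-2$. The vertices that still have colors in $[k]$ induce a bipartite graph with sides $X=\beta^{-1}(1)$ and $X'=\beta^{-1}(2)$.

For $c=2,\dots,k$ in turn, exchange the colors $1$ and $c$ on every $\{1,c\}$-component that contains a vertex of $X$ colored $c$. Within one such component, all vertices of $X$ have the same color. So this changes the vertices of $X$ colored $c$ to color $1$ and changes no other vertex of $X$.

At the end, all of $X$ has color $1$. Now recolor $X'$ with $2$, and then recolor $\beta^{-1}(j)$ with $j$ for $j=3,\dots,k$. ∎

Theorem 1.3 follows from Theorem 7.3 and Proposition 8.1. Theorem 1.4 follows from Theorem 7.1(b) and Proposition 8.2, together with [BHI+20] for $k=\ell=3$.

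*Proof of Corollary 1.2.* The problem is in PSPACE, since a recoloring sequence can be guessed one step at a time and NPSPACE = PSPACE.

Suppose that $h\ge4$ and $\ell\le2k-2$. Then $k\ge3$ and $h\ge\max\{k,4\}$, so Theorem 7.1(a) gives PSPACE-hardness.

If $\ell\ge2k-1$, there are no No-instances by Proposition 8.1. If $h\le3$, then connectivity of two $h$-colorings can be decided in polynomial time, by [CHJ11] for $h=3$ and trivially for $h\le2$. ∎
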